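# Chiral Long-range Order in a Classical Spin System with Two- and Four-spin Exchange on the Triangular Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the classical model with two-spin exchange $J$ and cyclic four-spin exchange $K>0$ on the triangular lattice. We prove that the scalar chirality has long-range order at low non-zero temperatures throughout the interior of the tetrahedral ground-state phase. This establishes the phase transition predicted by Kubo and Momoi. The proof starts from an exact rearrangement of the four-spin term, which shows that the tetrahedral phase contains $3/2\le J/K\le 7/2$ and that its ground state is unique up to O(3) at every interior point. The order survives small five- and six-spin exchanges. A conical spiral shows that the phase ends below $J/K=8.04$, earlier than the numerical estimate 8.22.

## I. Introduction

In solid $^3$He films the nuclear spins interact through cyclic permutations of atoms, and permutations of four atoms are not negligible. The simplest model of such a film is

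$$
H=J\sum_{\langle i,j\rangle}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j+K\sum_p h_p ,\qquad K>0, \tag{1}
$$

where $p$ runs over the elementary diamonds of the triangular lattice. Let $\mathbf a,\mathbf b,\mathbf c,\mathbf d$ be the spins of a diamond in cyclic order, with $\mathbf a$ and $\mathbf c$ on the short diagonal. Then

$$
1+h_p=(1+\mathbf a\cdot\mathbf b)(1+\mathbf c\cdot\mathbf d)+(1+\mathbf a\cdot\mathbf d)(1+\mathbf b\cdot\mathbf c)-(1-\mathbf a\cdot\mathbf c)(1-\mathbf b\cdot\mathbf d). \tag{2}
$$

In this paper the spins are classical unit vectors.

Kubo and Momoi [1] compared three- and four-sublattice states of this model. For $-8/3<J/K<25/3$ they obtained the tetrahedral structure, in which the four sublattice spins have mutual scalar products $-1/3$. A lower bound based on numerical minimization of a seven-spin cluster showed that it is a true ground state for $-1/2\le J/K\le2$. Later calculations with up to 144 sublattices placed the phase at $-2.26\le J/K<8.22$ [2,3]. Korshunov had earlier discussed the selection of this structure by four-spin exchange in a related model [4].

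The tetrahedral structure has two mirror forms, distinguished by the sign of the scalar chirality. Villain pointed out that a discrete variable of this kind can order in two dimensions although the spins cannot [5]. Kubo and Momoi accordingly predicted a chiral transition at a finite temperature, and Momoi, Kubo and Niki found it in simulations at $J=0$ [6]. Simulations have since addressed an effective model of noncoplanar order [7] and the growth of chiral domains [8].

To our knowledge the transition in the model (1) has not been proved. The usual Peierls argument [9] does not apply directly. The spin frame varies along a domain wall, so reversing the enclosed spins does not make the two sides fit together. For a frustrated XY model, Biskup, Chayes and Kivelson obtained discrete order by reflection positivity [10], but no such property is known for (1).

We prove the chiral order in two steps. In Sec. II we derive a lower bound on the excitation energy of an arbitrary configuration. It holds in the whole interior of the tetrahedral phase, wherever the exact boundaries lie. In Sec. III we use it to remove domain walls.

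## II. Ground states and their stability

We put $K=1$. The sites are $i=(i_1,i_2)$ modulo an even integer $M\ge6$, and $N=M^2$. Nearest neighbors differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. The chirality at $i$ is

$$
\chi_i=\boldsymbol\sigma_i\cdot(\boldsymbol\sigma_{i+(1,0)}\times\boldsymbol\sigma_{i+(1,1)}).
$$

Translations permute the four sublattices evenly, so $\chi_i$ is uniform in a tetrahedral structure. Let $\boldsymbol\tau$ be one with $\chi_i=\chi_0=4/(3\sqrt3)$. All the others are $R\boldsymbol\tau$ with $R\in\mathrm O(3)$, and have $\chi_i=\chi_0\det R$. The energy measured from these states is

$$
F_J=H+(J+\tfrac{17}{3})N .
$$

We define the *tetrahedral phase* as the set of $J$ for which $F_J\ge0$ for all configurations and all $M$. Since $F_J$ is affine in $J$, this set is a closed interval $[J_-,J_+]$.

### A. Rearrangement of the energy

For two spins write $y_{ab}=\mathbf a\cdot\mathbf b+1/3$. For a unit triangle let $s$ be the sum of $y$ over its sides. For a diamond, whose triangles $abc$ and $acd$ have sums $s$ and $s'$, put $y=y_{ac}$, $\mathbf S=\mathbf a+\mathbf b+\mathbf c+\mathbf d$, and

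$$
\begin{aligned}
u&=\mathbf S\cdot(\mathbf a+\mathbf c)=s+s',\\
v&=\mathbf S\cdot(\mathbf a-\mathbf c)=y_{ab}+y_{ad}-y_{bc}-y_{cd},\\
w&=\mathbf S\cdot(\mathbf b-\mathbf d)=s-s'.
\end{aligned}
$$

A sum without a subscript will run over the $3N$ diamonds, or equivalently over their short diagonals. Counting bonds and triangles gives

$$
\sum u=6\sum y,\qquad \sum uy=\sum_\triangle s^2,\qquad \sum w^2=\sum(6uy-u^2). \tag{3}
$$

The quantities $u-2y$, $v$ and $w$ are orthogonal combinations, with coefficients $\pm1$, of the four outer $y$'s. The sum of their squares is therefore at most $4(y_{ab}^2+y_{bc}^2+y_{cd}^2+y_{ad}^2)$. Each bond is an outer side of four diamonds, so (3) yields

$$
\sum v^2\le\sum(12y^2-2uy). \tag{4}
$$

Now define

$$
W=\tfrac14u^2+\tfrac14|\mathbf S\times(\mathbf a-\mathbf c)|^2
=\tfrac12(1-\mathbf a\cdot\mathbf c)|\mathbf S|^2+(\mathbf S\cdot\mathbf a)(\mathbf S\cdot\mathbf c).
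$$

Expanding the last expression and comparing it with (2), we find

$$
1+h_p=W-(1+\mathbf a\cdot\mathbf b)(1+\mathbf b\cdot\mathbf c)-(1+\mathbf a\cdot\mathbf d)(1+\mathbf c\cdot\mathbf d). \tag{5}
$$

Each subtracted product involves only one triangle. On summing over diamonds, every pair of sides of every triangle occurs once, and the products add up to $\frac83N+\sum(\frac83y+\frac12uy-y^2)$. Hence

$$
F_J=\sum\left[W+y^2-\tfrac12uy-8ky\right],\qquad k=\tfrac18\left(\tfrac83-J\right). \tag{6}
$$

The last term in (6) is of first order in $y$. To control it, consider the hexagon formed by a site $i$ and its neighbors $\nu=1,\dots,6$. Let $y_\nu$, $\mathbf S_\nu$, $u_\nu$ and $W_\nu$ refer to the diamond with short diagonal $i\nu$. Let $\boldsymbol\zeta_\nu$ be the component of $\boldsymbol\sigma_\nu$ perpendicular to $\boldsymbol\sigma_i$, and set

$$
\rho_i=\sum_\nu\boldsymbol\zeta_\nu\cdot(\boldsymbol\zeta_{\nu-1}+\boldsymbol\zeta_\nu+\boldsymbol\zeta_{\nu+1}),\qquad
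\Gamma_i=\sum_\nu|\boldsymbol\zeta_{\nu-1}+\boldsymbol\zeta_\nu+\boldsymbol\zeta_{\nu+1}|^2 .
$$

On a ring of six sites, the operator that adds three consecutive entries has eigenvalues $\lambda=3,2,0,-1$. All satisfy $-\lambda^2\le\lambda\le\lambda^2/2$. Therefore

$$
-\Gamma_i\le\rho_i\le\tfrac12\Gamma_i . \tag{7}
$$

In terms of the original spins,

$$
\rho_i=\sum_\nu(2y_\nu+2y_{\nu,\nu+1}-y_\nu^2-2y_\nu y_{\nu+1}),\qquad
\Gamma_i=\sum_\nu|\mathbf S_\nu\times\boldsymbol\sigma_i|^2 .
$$

Summation over $i$ gives

$$
\sum_i\rho_i=\sum(8y-uy),\qquad \sum_i\Gamma_i=\sum\left[2|\mathbf S|^2-\tfrac12(u^2+v^2)\right]. \tag{8}
$$

For any $\alpha$ we can thus write (6) as

$$
F_J=\sum\left[\Phi+y^2-(\tfrac12+k)uy\right]+\sum_i\left(\tfrac\alpha2\Gamma_i-k\rho_i\right), \tag{9}
$$

where $\Phi=W-\alpha|\mathbf S|^2+\frac\alpha4(u^2+v^2)$.

Since $|\mathbf S|^2=2(u-y+y_{bd})$, we have

$$
\begin{aligned}
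|\mathbf S\times(\mathbf a-\mathbf c)|^2&=(\tfrac83-2y)|\mathbf S|^2-v^2,\\
|\mathbf S\times(\mathbf b-\mathbf d)|^2&=(\tfrac83+2u-2y-|\mathbf S|^2)|\mathbf S|^2-w^2 .
\end{aligned}
$$

Substituting these two formulas verifies the identity

$$
\begin{aligned}
32\Phi={}&(7-12\alpha)|\mathbf S\times(\mathbf a-\mathbf c)|^2+|\mathbf S\times(\mathbf b-\mathbf d)|^2+(|\mathbf S|^2-u-12\alpha y)^2\\
&+8(1+\alpha)u^2-(1+4\alpha)v^2+w^2-(u+12\alpha y)^2 .
\end{aligned} \tag{10}
$$

For $0\le\alpha\le7/12$ the first line is non-negative. Dropping it and using (3) and (4), we obtain

$$
F_J\ge\tfrac1{32}\sum q(u,y)+\sum_i\left(\tfrac\alpha2\Gamma_i-k\rho_i\right), \tag{11}
$$

with

$$
q(u,y)=(6+8\alpha)u^2-8(1+2\alpha+4k)uy+(20-48\alpha-144\alpha^2)y^2 .
$$

We use the following three choices.

| $J$ | $k$ | $\alpha$ | $q(u,y)$ |
|---|---|---|---|
| $3/2$ | $7/48$ | $7/48$ | $\frac{43}{6}u^2-15uy+\frac{159}{16}y^2$ |
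| $8/3$ | $0$ | $1/6$ | $\frac{22}{3}u^2-\frac{32}{3}uy+8y^2$ |
| $7/2$ | $-5/48$ | $5/24$ | $\frac{23}{3}u^2-8uy+\frac{15}{4}y^2$ |

In each case $q$ is positive definite, and the last sum in (11) is non-negative by (7). Thus $J_-\le3/2$ and $J_+\ge7/2$.

### B. Stability in the whole phase

We measure the distortion of the hexagon at $i$ by

$$
D_i=\sum_\nu\left(|\mathbf S_\nu|^2+y_\nu^2\right).
$$

Below, $C$ denotes constants that depend at most on $J$.

In a diamond, $y_{ab}-y_{cd}=\frac12\mathbf S\cdot(\mathbf a+\mathbf b-\mathbf c-\mathbf d)$, and likewise for the other two pairings. In a hexagon, $\boldsymbol\sigma_\nu-\boldsymbol\sigma_{\nu+3}=\mathbf S_{\nu+1}-\mathbf S_{\nu+2}$. Every scalar product in the hexagon therefore differs from its tetrahedral value by at most $C\sqrt{D_i}$.

In particular, $D_i=0$ exactly when the seven spins coincide with some $R\boldsymbol\tau$. If $D$ vanishes at two neighboring sites, the two matrices $R$ agree, because the hexagons share a diamond.

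By (4) and (8),

$$
2\sum|\mathbf S|^2\le\sum_i\Gamma_i+\sum(\tfrac12u^2+6y^2).
$$

The middle row of the table then gives $F_{8/3}\ge\mu_0\sum_iD_i$ with an absolute constant $\mu_0>0$.

Any interior point of the phase can be written as $J=\theta\cdot\frac83+(1-\theta)J'$, with $0<\theta\le1$ and $J'$ in the phase. Then $F_J=\theta F_{8/3}+(1-\theta)F_{J'}$ and $F_{J'}\ge0$. With $\mu=\theta\mu_0$ we conclude that

$$
F_J\ge\mu\sum_iD_i\qquad(J_-<J<J_+). \tag{12}
$$

We also need a local upper bound. By (6) and (8), $F_J=\sum_if_i$ with

$$
f_i=\tfrac12\sum_\nu\left[W_\nu+y_\nu^2-(\tfrac12+k)u_\nu y_\nu\right]-k\rho_i .
$$

This is an O(3)-invariant polynomial in the spins of one hexagon. Using (7), $\Gamma_i\le D_i$ and $|u|\le2|\mathbf S|$, we get

$$
|f_i|\le CD_i . \tag{13}
$$

In particular, $|f_i|\le C\varepsilon^2$ if the seven spins are within $\varepsilon$ of some $R\boldsymbol\tau$.

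### C. Competing structures

The *uuud* state has energy $-3N$ [1], so $J_-\ge-8/3$. For the other boundary consider the conical spiral

$$
\boldsymbol\sigma_i=\left(\tfrac{\sqrt3}{2}\cos\phi_i,\ \tfrac{\sqrt3}{2}\sin\phi_i,\ \tfrac12(-1)^{i_2}\right),\qquad \phi_i=(i_2-2i_1)\psi,\quad\cos\psi=-\tfrac25 .
$$

The scalar products on the three kinds of bond are exactly $t_m=-0.26,-0.55,-0.55$. Those on the long diagonals crossing them are $t'_m=1,\,0.458,\,0.458$. The energy per site is

$$
\sum_{m=1}^3\left[(J+5)t_m+t'_m+2t_m^2-t_mt'_m\right]=-1.36J-2.775 .
$$

This is below $-J-17/3$ for $J>1735/216=8.032\ldots$. By continuity the same is true on large periodic lattices, with $\psi$ replaced by a nearby multiple of $2\pi/M$.

The two outer phases can also be confirmed exactly. Apply $(1+t)(1+t')\ge2(t+t')$, valid for $t,t'\le1$, to the first two products in (2), and use $1-\mathbf b\cdot\mathbf d\le2$ in the third. This gives

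$$
H\ge(J+10)\sum_{\langle i,j\rangle}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j-9N .
$$

For $J\le-10$ the ferromagnet minimizes the right side and attains equality.

For large positive $J$, expand $|(\mathbf S+\mathbf a+\mathbf c)\times(\mathbf a-\mathbf c)|^2\ge0$ to get $W\ge\frac14u^2-(\frac43-y)(u+y+\frac23)$. With $\tilde u=u+1$ and $\tilde y=y+1/6$, eqs. (3) and (6) give

$$
H\ge-\tfrac32(J+1)N+\sum\left(\tfrac14\tilde u^2+\tfrac12\tilde u\tilde y+2\tilde y^2\right)+(J-16)\sum\tilde y .
$$

The quadratic form is positive definite, and $4\sum\tilde y$ is the sum of the squared total spins of all unit triangles. The 120° structure has $\tilde u=\tilde y=0$ and attains equality.

We have thus proved the following, with no assumption on the magnetic unit cell.

1. The boundaries of the tetrahedral phase satisfy $-8/3\le J_-\le3/2$ and $7/2\le J_+\le1735/216$.
2. For $J_-<J<J_+$ the bound (12) holds, and the only ground states are $R\boldsymbol\tau$.
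3. The ferromagnet is a ground state for $J\le-10$, and the 120° structure is one for $J\ge16$.

## III. Chiral order at finite temperatures

Let $\langle\cdot\rangle$ be the thermal average at temperature $T=1/\beta$, with the normalized uniform measure on each spin. Our main result is the following.

**Theorem.** *Let $J_-<J<J_+$. There are constants $T_0>0$, $M_0$ and $C$, depending only on $J$, such that*

$$
\left|\langle\chi_i\chi_j\rangle-\tfrac{16}{27}\right|\le C\sqrt{T\ln(1/T)} \tag{14}
$$

*for all $0<T<T_0$, all even $M\ge M_0$ and all sites $i,j$.*

The idea is to cut the system along a line that runs beside a domain wall and carries little distortion. On each side of the cut, the frame is then turned slowly to a fixed orientation. This costs arbitrarily little energy per unit length, whereas the wall costs a definite amount. We write $F=F_J$.

### A. Blocks and contours

Call a site *regular* if $D_i<\delta$, and let its sign be that of $\chi_i$. By compactness and Sec. II B, we can fix $\delta>0$ so that $\chi_i\ne0$ at regular sites and neighboring regular sites have equal signs.

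Distances will be taken in the maximum norm of $(i_1,i_2)$. Let $0<\eta<1$ and an integer $L$ be parameters to be chosen below. Divide the lattice into an $n\times n$ array of rectangular *blocks* with sides between $10L$ and $20L$. We assume $M\ge M_0=160L$, so that $n\ge8$. Blocks touching at a side or corner are called adjacent.

Let $\hat B$ consist of the sites within distance $L$ of a block $B$. The block is *good* if

$$
\sum_{i\in\hat B}D_i\le\eta\delta L ,
$$

and *bad* otherwise.

If $B$ is good, at most $\eta L$ rows and $\eta L$ columns of $\hat B$ contain irregular sites. The remaining rows and columns cross one another, so they have a common sign $g(B)$. This has two consequences.

- At most $\eta^2L^2$ regular sites of $\hat B$ have the sign $-g(B)$, since each lies on both an exceptional row and an exceptional column.
- Adjacent good blocks have the same $g$. Indeed, $\hat B\cap\hat B'$ contains a square of side $2L$, in which a fully regular row of $\hat B$ crosses a fully regular column of $\hat B'$.

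A non-empty set $\mathcal A$ of bad blocks is a *contour* if there is a function $\epsilon=\pm1$ on the remaining blocks with two properties. It takes equal values on adjacent blocks. Every remaining block adjacent to $\mathcal A$ is good and has $g=\epsilon$. We do not require $\mathcal A$ to be connected.

We shall choose $\eta$, $L$ and $\kappa>0$ so that, for large $\beta$ and every fixed $\mathcal A$,

$$
\mathrm{Prob}(\mathcal A\text{ is a contour})\le e^{-\kappa\beta|\mathcal A|}. \tag{15}
$$

### B. Removal of a contour

Let $\ell\ge2$ be another integer, with $\ell^2\le L$. Divide each block into rectangular *cells* with sides between $\ell^2$ and $2\ell^2$. By compactness there is a $\delta_\ell>0$ with the following property. If a cell $Q$ has $\sum_{i\in Q}D_i<\delta_\ell$, then its spins are within $1/\ell$ of one configuration $R\boldsymbol\tau$, and all its sites are regular with sign $\det R$.

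Suppose that $\mathcal A$ is a contour of $\boldsymbol\sigma$. Call a cell $Q$ outside $\mathcal A$ *aligned* if some $R_Q\in\mathrm{SO}(3)$ satisfies

$$
|\epsilon\boldsymbol\sigma_i-R_Q\boldsymbol\tau_i|\le1/\ell\qquad(i\in Q).
$$

For all other cells set $R_Q=1$.

Spin reversal changes the sign of the chirality. Hence, in a good block adjacent to $\mathcal A$, a non-aligned cell either has total distortion at least $\delta_\ell$ or consists of regular sites of sign $-g$. The non-aligned cells of that block contain at most

$$
4\ell^4\eta\delta L/\delta_\ell+\eta^2L^2 \tag{16}
$$

sites.

For each cell choose a path $R_Q(t)$ in SO(3) that starts at $R_Q(0)=R_Q$, has angular speed at most $\pi/\ell$, and equals the identity for $t\ge\ell$. Let $d_i$ be the distance from $i$ to the union of the blocks of $\mathcal A$. For an integer $r$ with $2L<r\le3L$, define two configurations:

$$
\boldsymbol\sigma'_i=\begin{cases}R_Q(r-d_i)\boldsymbol\tau_i&d_i\le r,\\ \epsilon\boldsymbol\sigma_i&d_i>r,\end{cases}
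\qquad
\boldsymbol\sigma''_i=\begin{cases}\boldsymbol\sigma_i&d_i\le r,\\ \epsilon R_Q(d_i-r)\boldsymbol\tau_i&d_i>r.\end{cases}
$$

Here $Q$ is the cell containing $i$. The first configuration has the contour removed. The second retains only its neighborhood, which lets us apply the global bound (12) even though individual $f_i$ may be negative.

Consider the mismatch $\Delta_i=f_i(\boldsymbol\sigma')+f_i(\boldsymbol\sigma'')-f_i(\boldsymbol\sigma)$. The function $f_i$ is invariant under spin reversal and vanishes on $\pm\boldsymbol\tau$. Moreover, $\epsilon$ is constant on each hexagon outside $\mathcal A$. Thus $\Delta_i=0$ outside the strip $|d_i-r|\le\ell+1$. Within the strip there are three cases.

1. The hexagon lies in one cell and $|d_i-r|>1$. One new configuration equals $\pm\boldsymbol\sigma$ on it, and the other is within $\pi/\ell$ of a tetrahedral structure. By (13), $|\Delta_i|\le C/\ell^2$.
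2. The hexagon lies in one aligned cell and $|d_i-r|\le1$. Each of the three configurations is within $C/\ell$ of $R_Q\boldsymbol\tau$ or $-R_Q\boldsymbol\tau$ there. Again $|\Delta_i|\le C/\ell^2$.
3. The site $i$ is on the rim of a cell, or it lies in a non-aligned cell and $|d_i-r|\le1$. Here we use $|\Delta_i|\le C$.

We choose the position of the cut by averaging, as in De Giorgi's slicing method. Every strip lies in the good blocks adjacent to $\mathcal A$. There are at most $8|\mathcal A|$ of them, each with at most $400L^2$ sites. At most a fraction $4/\ell^2$ of these sites lie on rims of cells.

A given site belongs to the strip for at most $2\ell+3$ of the $L$ values of $r$, and it has $|d_i-r|\le1$ for at most three. Using (16), we find that some $r$ satisfies

$$
\sum_i|\Delta_i|\le C|\mathcal A|\left(\eta^2L+\frac L\ell+\frac{\ell^4}{\delta_\ell}\right), \tag{17}
$$

where $C$ is independent of $\eta$, $\ell$ and $L$.

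On the other hand, $D_i(\boldsymbol\sigma'')=D_i(\boldsymbol\sigma)$ when $d_i\le L$, and each site lies in at most four sets $\hat B$. Since the blocks of $\mathcal A$ are bad, (12) gives

$$
F(\boldsymbol\sigma'')\ge\tfrac14\mu\eta\delta L|\mathcal A| .
$$

Choose first $\eta$ small, then $\ell$ large, and finally $L$ large, so that (17) is at most half of this lower bound. These choices depend only on $J$. With $\kappa=\mu\eta\delta L/16$ we obtain

$$
F(\boldsymbol\sigma)\ge F(\boldsymbol\sigma')+2\kappa|\mathcal A| . \tag{18}
$$

It remains to estimate the entropy. Fix $\epsilon$ and $r$, and let $V=\{i:d_i\le r\}$, so that $|V|\le(26L)^2|\mathcal A|$. For given spins $\omega$ outside $V$, let $m(\omega)$ be the minimum of $F$ over the spins in $V$.

The map $\omega\mapsto\epsilon\omega$ preserves the uniform measure. The total Boltzmann weight of the configurations satisfying (18) with this $\epsilon$ and $r$ is therefore at most

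$$
e^{-2\kappa\beta|\mathcal A|}\int e^{-\beta m(\omega)}\,d\omega .
$$

To bound the partition function $Z=\int e^{-\beta F}$ from below, take $\beta\ge2$ and restrict each spin in $V$ to lie within $1/\beta$ of its value in a minimizer. Each such cap has measure $1/(4\beta^2)$, and the energy rises by at most $C|V|/\beta$. Hence

$$
Z\ge(C\beta^2)^{-|V|}\int e^{-\beta m(\omega)}\,d\omega . \tag{19}
$$

There are $L$ choices of $r$. There are at most $2^{8|\mathcal A|}$ choices of $\epsilon$, since it is determined by its values next to $\mathcal A$. The probability in (15) is thus at most

$$
L\,2^{8|\mathcal A|}(C\beta^2)^{676L^2|\mathcal A|}e^{-2\kappa\beta|\mathcal A|}.
$$

As $L$ is fixed, this proves (15) for all sufficiently large $\beta$, uniformly in $M$ and $\mathcal A$.

### C. Long-range order

A *cluster* is a connected component of the set of bad blocks. Call it small if it fits in a square of side at most $n/2$ blocks, and large otherwise. A large cluster has more than $n/2$ blocks.

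We first show that each small cluster $\mathcal C$ is a contour. Give an adjacent pair $B\in\mathcal C$, $B'\notin\mathcal C$ the label $g(B')$, and give every other adjacent pair the label $+1$. Adjacent good blocks have equal signs, so the product of labels around any three mutually adjacent blocks is $+1$.

Consider the smallest rectangle containing $\mathcal C$, enlarged by one layer of blocks. Every closed path in it decomposes into such triangles. The labels there can therefore be written as $\varphi_{\mathcal C}(B)\varphi_{\mathcal C}(B')$ with $\varphi_{\mathcal C}=\pm1$. This function is constant on the added layer. Normalize it to $+1$ there and extend it by $+1$ outside. It is also constant on $\mathcal C$, and the choice $\epsilon=\varphi_{\mathcal C}(\mathcal C)\,\varphi_{\mathcal C}$ shows that $\mathcal C$ is a contour.

Next put $g=1$ on bad blocks and define

$$
\epsilon_*=g\prod_{\mathcal C\ \mathrm{small}}\varphi_{\mathcal C}.
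$$

For adjacent blocks, $\epsilon_*(B)\epsilon_*(B')=1$, except when $B$ belongs to a large cluster and $B'$ is good. In that case the product is $g(B')$.

Each $\varphi_{\mathcal C}$ is constant on a large cluster. Its value there is $+1$, because the large cluster does not fit in the smallest rectangle containing $\mathcal C$. Thus $\epsilon_*=1$ on all large clusters, and their union, if non-empty, is a contour with $\epsilon=\epsilon_*$.

If there is no large cluster, $\epsilon_*$ is constant. All blocks outside the rectangles of the small clusters are then good and have the same sign.

At most $64^m$ connected sets of $m$ blocks contain a given block. Put $z=64e^{-\kappa\beta}$ and take $\beta$ so large that $z\le1/2$. By (15), the probability that a large cluster exists is at most

$$
\exp\Big(n^2\sum_{m>n/2}z^m\Big)-1\le\exp\Big(4\sum_{m\ge1}m^2z^m\Big)-1\le Cz .
$$

The probability that a given block lies in the rectangle of a small cluster is at most $\sum_{m\ge1}(2m+1)^2z^m\le Cz$. Any two given blocks are therefore good and of equal sign, except with probability $Cz$.

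Finally we pass from blocks to sites. Jensen's inequality and $\langle e^{\beta F}\rangle=1/Z$ give $\beta\langle F\rangle\le-\ln Z$. Use (19) with $V$ equal to the whole lattice. Translation invariance and (12) then yield

$$
\langle D_i\rangle\le C\beta^{-1}\ln\beta . \tag{20}
$$

By Markov's inequality, all sites in the enlarged blocks containing $i$ and $j$ are regular, except with probability $C\beta^{-1}\ln\beta$. Together with the preceding estimate, this shows that

$$
\mathrm{Prob}(\chi_i\chi_j\le0)\le C\beta^{-1}\ln\beta .
$$

The square $\chi_i^2$ is the Gram determinant of three spins of the hexagon, so Sec. II B gives $\big||\chi_i|-\chi_0\big|\le C\sqrt{D_i}$. Combining this with (20) and $\chi_0^2=16/27$ proves (14). ∎

### D. Consequences

In any infinite-volume limit of the periodic states, (14) shows that the spatial average of $\chi_i$ has a non-zero mean square. Conditioning on its sign gives two translation-invariant Gibbs states with opposite, non-zero chiralities. At high temperatures the Gibbs state is unique by Dobrushin's criterion [11]. A phase transition therefore occurs at a finite, non-zero temperature.

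Every Gibbs state of a smooth, finite-range, SO(3)-invariant interaction in two dimensions is SO(3)-invariant [12]. The chiral order is thus not accompanied by a sublattice magnetization.

The result extends to weak further exchanges. Add $\lambda\sum_iG_i$ to $H$, where the $G_i$ are translates of one polynomial in the scalar products within a hexagon, symmetric under its 60° rotation. Five- and six-spin cyclic exchanges have this form [3].

Expand $G_i$ about the tetrahedral values. By Sec. II B, the terms of second and higher order are bounded by $CD_i$. By symmetry, the lattice sum of the linear terms is a combination of the three sums

$$
\sum y=\tfrac18\Big(\sum uy+\sum_i\rho_i\Big),\qquad
\sum y_{bd}=\tfrac12\sum|\mathbf S|^2-5\sum y,
$$

$$
\sum_{i,\nu}(1-\boldsymbol\sigma_\nu\cdot\boldsymbol\sigma_{\nu+3})=\tfrac12\sum_{i,\nu}|\mathbf S_{\nu+1}-\mathbf S_{\nu+2}|^2 .
$$

Each is a sum of invariant hexagon terms bounded by $CD_i$. Hence (12) and (13) survive when $|\lambda|$ is sufficiently small. The proof above used only these bounds, locality and symmetry, so the theorem holds for the perturbed model as well.

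## IV. Summary and discussion

We have shown that the classical model (1) has chiral long-range order at low temperatures at every interior point of its tetrahedral ground-state phase. The argument needs a strict energy bound at only one coupling, $J=8K/3$. Linearity in $J$ carries that bound through the rest of the phase.

The interval $3/2\le J/K\le7/2$ has been placed in the phase by a purely analytic argument. We have not given an analytic proof that the phase contains $J=0$. That fact comes from the result of Ref. 1 that the tetrahedral structure is a ground state for $-1/2\le J/K\le2$, which uses numerical minimization of a finite cluster. With it, the theorem applies for

$$
-1/2<J/K<7/2 ,
$$

including the pure four-spin model simulated in Ref. 6. Any further enlargement of the ground-state interval enlarges the range of the theorem without additional work.

The exact boundaries remain unknown. The spiral of Sec. II C excludes the value $J_+=8.22K$ of Refs. 2 and 3. Its pitch does not fit the $12\times12$ cell used there. We do not claim that the spiral itself is a ground state.

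Our estimates give no useful value for the transition temperature and do not determine the order or universality class of the transition. They also do not cover spin $1/2$, for which quantum fluctuations would have to be controlled before any conclusion about $^3$He films could be drawn.
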